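\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{THE LOWEST ORDER OF CP VIOLATION\\ IN MULTI-HIGGS DOUBLET MODELS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of Higgs doublets and a complex CKM matrix, we find all quark Yukawa couplings whose first non-zero CP-odd weak basis invariant has order eight, ten or twelve in masses. The Standard Model value, twelve, survives only for real Yukawa alignment. Order ten is compatible with tree level flavour changing neutral currents. With two doublets, an Abelian symmetry enforces order eight or more only for natural flavour conservation, the Branco--Grimus--Lavoura models and one further texture.
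\end{abstract}

\section{Introduction}

In the Standard Model (SM) the phase of $V_{CKM}$ first appears in a weak basis (WB) invariant of order twelve in quark masses \cite{J,BBG}. This strong suppression is one reason why the baryon asymmetry is sought in extensions of the SM, such as models with several Higgs doublets. These models must in turn control Higgs mediated flavour changing neutral currents (FCNC). Well known solutions are natural flavour conservation (NFC) \cite{GW}, Yukawa alignment \cite{PT}, and the models of Branco, Grimus and Lavoura (BGL) \cite{BGL}.

Botella, Branco and Rebelo \cite{BBR,R} constructed WB invariants for the two Higgs doublet model (2HDM) and showed that CP-odd ones can appear well below order twelve. They found order eight in BGL models and order four for nearest-neighbour-interaction textures, and noted that symmetries can remove the lowest invariants. Invariants that parametrize the flavour sector for any number of doublets were later given in Ref.~\cite{BS}. The role of twelfth order traces under NFC is studied in Ref.~\cite{LL}. Ref.~\cite{Opp} studies, in effective field theory, how real new couplings combine with the CKM phase into CP-odd invariants. For general sets of Hermitian matrices, the trace length needed in the worst case to detect the absence of a real basis is known, and is six for $3\times3$ matrices; see Ref.~\cite{SFM} and references therein.

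These works give examples, sets of invariants or worst case bounds. Here we solve the converse problem, which to our knowledge has not been treated: \emph{which Yukawa couplings have no CP-odd invariant below order eight, ten or twelve?} The answer holds for any number of doublets. It assumes no symmetry and no mass hierarchy, only non-zero masses and a non-zero SM invariant.

\section{General Framework}

Take three generations and $n$ doublets $\mathcal H_a$, in a basis where only $\mathcal H_1$ has a vacuum expectation value (vev), which is real:
\begin{equation}
-\mathcal L_Y=\frac{\sqrt2}{v}\sum_{a=1}^n\left(\overline{Q_L}\,Y^d_a\,\mathcal H_a\,d_R+\overline{Q_L}\,Y^u_a\,\tilde{\mathcal H}_a\,u_R\right)+\text{h.c.}
\end{equation}
For $q=u,d$, the matrix $Y_1^q=M_q$ is the mass matrix, and we put $H_q=M_qM_q^\dagger$. In the 2HDM, $Y_2^q$ is the matrix $N_q^0$ of Ref.~\cite{R}. A WB transformation acts as $Y_a^q\to W_L^\dagger Y^q_aW^q_R$, and CP acts by complex conjugation.

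We call the matrices $Y^q_aY^{q\dagger}_b$ \emph{blocks}. Every polynomial WB invariant is a polynomial in traces of products of blocks \cite{LBP}. Each term of a CP-odd invariant therefore contains the imaginary part of such a trace. We define the \emph{order of CP violation} $\omega$ as the lowest degree in the $Y^q_a$ of a CP-odd invariant that is non-zero for the given couplings. Let $\W$ be the \emph{real} linear span of $\one$ and all blocks. It is closed under Hermitian conjugation, and
\begin{equation}
\omega>2k\quad\Longleftrightarrow\quad \tr(X_1\cdots X_k)\ \text{is real for all } X_1,\dots,X_k\in\W .
\label{crit}
\end{equation}

Real changes of basis among the doublets leave $\W$ unchanged. As in Refs.~\cite{BBR,R}, the phases of the doublets are held fixed, for instance by a real scalar potential. For $n=2$, a non-zero coefficient of $(\mathcal H_1^\dagger\mathcal H_1)(\mathcal H_1^\dagger\mathcal H_2)$ can be used to make any trace neutral under rephasings of $\mathcal H_2$, at no cost in Yukawa matrices. We do not treat the variant of $\omega$ that admits only neutral combinations of Yukawa matrices alone.

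Throughout we assume, in agreement with experiment,
\begin{equation}
\det M_u\det M_d\neq0,\qquad
\mathcal J\equiv\Im\tr(H_u^2H_d^2H_uH_d)=\frac1{6i}\tr[H_u,H_d]^3\neq0 .
\label{hyp}
\end{equation}
Hence $\omega\le12$. Also, $H_u$ and $H_d$ have no common eigenvector and are not both real in any basis.

The couplings are conveniently described by $Z_a^q=Y^q_aM_q^\dagger$, so that $Y_a^q=Z_a^q(M_q^\dagger)^{-1}$. Let $\Z_q$ be the real span of the $Z^q_a$; it contains $H_q$. The blocks are $Z_a^qH_q^{-1}Z_b^{q\dagger}$, so $\W$ is spanned by $\one$ and the matrices
\begin{equation}
ZH_q^{-1}\tilde Z^\dagger,\qquad Z,\tilde Z\in\Z_q,\quad q=u,d .
\label{fact}
\end{equation}

The \emph{pencil} is the real span of $H_u$ and $H_d$, and $(P,Q)$ always denotes a basis of it. Then $[P,Q]$ is a non-zero real multiple of $[H_u,H_d]$. Where $P=\operatorname{diag}(p_1,p_2,p_3)$, this gives
\begin{equation}
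\Im\tr(P^2Q^2PQ)=(p_1-p_2)(p_2-p_3)(p_3-p_1)\Im(Q_{12}Q_{23}Q_{31})\neq0 .
\label{jar}
\end{equation}
We shall use three elementary facts.
\begin{itemize}
\item[(A)] By Eq.~(\ref{jar}), $P$ has distinct eigenvalues, so its eigenprojectors have rank one and are real quadratic polynomials in $P$. In its eigenbasis, $Q_{ik}Q_{kj}/Q_{ij}$ is not real for distinct $i,j,k$. Therefore $(Q^2)_{ij}/Q_{ij}$ is not real for $i\ne j$. By the Cayley--Hamilton theorem, neither is $(Q^{-1})_{ij}/Q_{ij}$ if $Q$ is invertible.
\item[(B)] A product of at most five factors $P$, $Q$ has a real trace, because its reversal is a cyclic shift of it.
\item[(C)] In a linear space of singular real $2\times2$ matrices, all elements have a common null vector or all have their images in one line. Indeed, two rank one matrices with different kernels and different images have an invertible sum. If the elements are symmetric, they are therefore multiples of a single matrix.
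\end{itemize}

\section{Weak Basis Invariants}

\subsection{Necessary and sufficient conditions}

In the following statement all coefficients $b_a$, $c_a$, $g_a$, $c_{ax}$ are real and may differ between the two sectors. The vectors and projectors do not depend on $a$.

\medskip\noindent\textbf{Theorem.} Assume Eq.~(\ref{hyp}).

\smallskip\noindent\textbf{(i)} $\omega=12$ if and only if $Y_a^q=b_aM_q$ in both sectors.

\smallskip\noindent\textbf{(ii)} $\omega\ge10$ if and only if there is a non-zero $P$ in the pencil such that the following holds in each sector. If $P\propto H_q$, the $Y^q_a$ are real and diagonal in the mass basis. Otherwise
\begin{equation}
Z^q_a=b_aH_q+c_a\Pi_q ,
\label{ten}
\end{equation}
where $\Pi_q$ is an eigenprojector of $P$.

\smallskip\noindent\textbf{(iii)} $\omega\geq8$ if and only if the couplings are of type L or of type R.

\smallskip\noindent\emph{Type L.} There are a basis $(P,Q)$ of the pencil and an eigenprojector $\Pi$ of $P$, the same for both sectors, such that each sector has one of the two forms
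\begin{align}
Z_a^q&=b_aH_q+\Pi\,(c_a+g_aQ), \label{L1}\\
Z_a^q&=(b_a+g_a\Pi)H_q+c_a\,ww^\dagger,\qquad \Pi w=0,\quad w^\dagger[H_u,H_d]\,w=0. \label{L2}
\end{align}

\noindent\emph{Type R.} There are sets $F_u$ and $F_d$, each of at most two vectors, such that
\begin{equation}
Z^q_a=b_aH_q+\sum_{x\in F_q}c_{ax}\,xx^\dagger .
\label{R}
\end{equation}
Two different vectors of the same set $F_q$ obey $x^\dagger x'=x^\dagger H_q^{-1}x'=0$. In addition,
\begin{equation}
x^\dagger[H_u,H_d]\,x=0\quad(x\in F_u\cup F_d),\qquad
\Im\big[(x^\dagger y)(y^\dagger H_{u,d}\,x)\big]=0\quad(x\in F_u,\ y\in F_d).
\label{Rc}
\end{equation}

\medskip
Sections \ref{nonh} to \ref{herm} prove (iii), and Section \ref{high} proves (ii) and (i). The matrix units are denoted by $E_{ij}$.

\subsection{Non-Hermitian blocks}\label{nonh}

\noindent\textbf{Lemma.} Suppose that $\omega\ge8$ and that some block is not Hermitian. Then, for some basis $(P,Q)$ of the pencil and some eigenprojector $\Pi$ of $P$,
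\begin{equation}
\W\subset\mathcal E\equiv\operatorname{span}_{\mathbb R}\{\one,\,P,\,Q,\,\Pi,\,\Pi Q,\,Q\Pi\}.
\end{equation}
Moreover, $\omega=8$.

\medskip\noindent\textbf{Proof.} By Eq.~(\ref{crit}), traces of up to three elements of $\W$ are real. Let $D\neq0$ be an anti-Hermitian element of $\W$. The traces of $D$ and $D^3$ are both real and imaginary, so they vanish, and $D$ has eigenvalues $0,\pm i\lambda$. After a rescaling and a change of basis, $D=E_{23}-E_{32}$.

\smallskip\emph{Hermitian elements.} Let $X\in\W$ be Hermitian. The reality of $\tr(DX)$ and $\tr(DX^2)$ gives
\begin{equation}
\Im X_{23}=0,\qquad \Im(X_{21}X_{31}^*)=0 .
\end{equation}
Thus the real $2\times2$ matrix whose columns are the real and imaginary parts of $(X_{21},X_{31})^T$ is singular, and (C) applies. If there were a common null vector, rephasing the first basis vector would make $H_u$ and $H_d$ real. So the images lie in one line. A real rotation in the $2$--$3$ plane, which preserves $D$, then sets $X_{13}=0$ for every Hermitian $X\in\W$.

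Choose $P\neq0$ in the pencil with $P_{23}=0$. There is no common eigenvector, so $Q_{23}\ne0$, and we rescale $Q$ to obtain
\begin{equation}
P=\begin{pmatrix}P_{11}&z&0\\ z^*&P_{22}&0\\0&0&P_{33}\end{pmatrix},\qquad
Q=\begin{pmatrix}Q_{11}&z'&0\\ z'^*&Q_{22}&1\\0&1&Q_{33}\end{pmatrix}.
\end{equation}
Here $\Im(zz'^*)\ne0$, since $P$ and $Q$ cannot both be made real. The matrix $\Pi=E_{33}$ is an eigenprojector of $P$, and $D=[Q,\Pi]$.

By subtracting a real combination of $P$, $Q$ and $\one$ from a Hermitian $X\in\W$ we can set $X_{12}=X_{22}=0$. Then $\Im\tr(XPQ)=X_{11}\Im(zz'^*)$, so $X_{11}=0$. The remainder is
\begin{equation}
X=X_{33}\Pi+X_{23}(E_{23}+E_{32})\in\mathcal E .
\label{rem}
\end{equation}

\emph{Anti-Hermitian elements.} Let $iO\in\W$ with $O$ Hermitian. Subtract a real multiple of $D$ so that $\rho=O_{23}$ is real, and put $\xi=O_{12}$, $\eta=O_{13}$. We show that $O=0$.

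For Hermitian $X,X'\in\W$, the reality of triple traces gives
\begin{equation}
\tr(O\{X,X'\})=0,\qquad \tr(O[X,D])=0,\qquad \tr(OD^2)=0 .
\label{Oc}
\end{equation}
By (A), $O$ is then orthogonal to $\one$, to $\Pi$ and to $D^2=E_{11}-\one$, so its diagonal vanishes. Its orthogonality to $P$, $Q$, $\{P,Q\}$, $Q^2$, $[P,D]$ and $[Q,D]$ reads
\begin{equation}
\begin{gathered}
\Re(\xi^*z)=0,\qquad \Re(\xi^*z')=-\rho,\\
\Re(\eta^*z)=\rho(P_{11}-P_{33})=\rho(P_{33}-P_{22}),\\
\Re(\eta^*z')=\rho(Q_{11}-Q_{33})=\rho(Q_{33}-Q_{22}).
\end{gathered}
\label{six}
\end{equation}
Since $z$ and $z'$ are independent over the reals, $\rho=0$ implies $O=0$.

Suppose that $\rho\neq0$, so that $\xi\ne0$. The traces $\tr(iO)^3=-6i\rho\Re(\xi^*\eta)$ and $\tr(DO^2)=-2i\Im(\xi^*\eta)$ must be real, so $\eta=0$. By Eq.~(\ref{six}), the three diagonal entries of $P$ are then equal, and so are those of $Q$. For a remainder $X$ as in Eq.~(\ref{rem}), $\tr(OX)=0$ gives $X_{23}=0$, and then $\tr(O\{X,Q\})=0$ gives $X_{33}=0$. We have also seen that every anti-Hermitian element has zero diagonal and zero $13$ entry. Hence every element of $\W$ is a real multiple of $\one$ plus entries in the positions $12$, $21$, $23$, $32$.

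Now take $Z\in\Z_q$ and subtract a real multiple of $H_q$ to cancel its diagonal. Rows 1 and 3 of $Z$ are then both multiples of $(0,1,0)$. So the submatrix of $K=ZH_q^{-1}Z^\dagger$ with indices $1,3$ is singular. As $K\in\W$, this submatrix is a multiple of the unit matrix, and the whole diagonal of $K$ vanishes. Since $H_q^{-1}$ is positive definite, $Z=0$. Thus $\Z_q=\mathbb RH_q$ in both sectors and all blocks are Hermitian, a contradiction.

It follows that $\W\subset\mathcal E$. Finally, $\Im\tr(D^2PQ)=\Im(zz'^*)\neq0$, so $\omega=8$. \hfill$\square$

\subsection{Couplings of type L}\label{left}

We now find all couplings with $\W\subset\mathcal E$. Take $P$ diagonal, $\Pi=E_{33}$ and $Q_{12}$ real, and put $r=(Q_{13},Q_{23})^T$. By Eq.~(\ref{jar}), $\Re r$ and $\Im r$ are linearly independent, so the only real matrix that annihilates $r$ is zero. The general element of $\mathcal E$, and the matrix $H=H_q$, have the forms
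\begin{equation}
Z=\begin{pmatrix}A&\alpha r\\ \beta r^\dagger&\gamma\end{pmatrix},\qquad
H=\begin{pmatrix}h&sr\\ sr^\dagger&H_{33}\end{pmatrix},
\end{equation}
where $A,h$ are real symmetric $2\times2$ matrices and $\alpha,\beta,\gamma,s$ are real.

The trace of three elements of $\mathcal E$ is a real combination of terms $\tr(AA'A'')$, $r^\dagger Ar$, $r^\dagger r$ and $1$, all of which are real. Hence $\W\subset\mathcal E$ implies $\omega\ge8$.

Define the real quantities
\begin{equation}
\sigma=H_{33}-s^2r^\dagger h^{-1}r>0,\qquad C=\alpha\one-sAh^{-1},\qquad \zeta=\gamma-s\beta\,r^\dagger h^{-1}r .
\end{equation}
Inverting $H$ by blocks gives, for $Z,\tilde Z\in\mathcal E$,
\begin{equation}
ZH^{-1}\tilde Z^\dagger=\begin{pmatrix}
Ah^{-1}\tilde A+Crr^\dagger\tilde C^T/\sigma&(\tilde\beta Ah^{-1}+\tilde\zeta C/\sigma)\,r\\[2pt]
r^\dagger(\beta h^{-1}\tilde A+\zeta\tilde C^T/\sigma)&\beta\tilde\beta\,r^\dagger h^{-1}r+\zeta\tilde\zeta/\sigma
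\end{pmatrix}.
\label{schur}
\end{equation}
For $Z,\tilde Z\in\Z_q$ this must lie in $\mathcal E$. Put $\tilde Z=Z$. Since $\Im(Crr^\dagger C^T)=\det C\,\Im(rr^\dagger)$, we obtain
\begin{equation}
\det C=0,\qquad \beta Ah^{-1}+\zeta C/\sigma\ \propto\ \one .
\label{two}
\end{equation}

\emph{Case $s\ne0$.} Substituting $Ah^{-1}=(\alpha\one-C)/s$, we see that $(\zeta/\sigma-\beta/s)\,C$ is a singular multiple of $\one$. So $C=0$ or $s\zeta=\sigma\beta$. Both conditions are linear in $Z$, and a vector space is not the union of two proper subspaces. One of them therefore holds on all of $\Z_q$.

If $C=0$, the first two rows of $Z-(\alpha/s)H$ vanish, which is Eq.~(\ref{L1}). If $s\zeta=\sigma\beta$, the last row of $Z$ is $\beta/s$ times that of $H$. Then
\begin{equation}
Z=(b+g\Pi)H+\begin{pmatrix}-Ch/s&0\\0&0\end{pmatrix},\qquad b=\alpha/s,\quad b+g=\beta/s .
\end{equation}
The matrices $Ch=\alpha h-sA$ are symmetric and singular. By (C) they are multiples of a single $ww^T$ with $w$ real, which is Eq.~(\ref{L2}). The two conditions on $w$ in Eq.~(\ref{L2}) say precisely that $w$ lies in the $1$--$2$ plane and is real up to a phase.

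\emph{Case $s=0$.} Equation (\ref{two}) gives $\alpha=0$, together with $A\propto h$ or $\beta=0$. Again one alternative holds on all of $\Z_q$. The first is Eq.~(\ref{L1}). In the second, Eq.~(\ref{schur}) requires $Ah^{-1}\tilde A$ to be symmetric, so the matrices $h^{-1/2}Ah^{-1/2}$ commute. Diagonalizing them together gives $A=bh+cww^T$ with a fixed real $w$, which is Eq.~(\ref{L2}).

Conversely, both forms make the products (\ref{fact}) lie in $\mathcal E$. For Eq.~(\ref{L1}) the product is a real combination of $H$, $\Pi$, $\Pi Q$, $Q\Pi$; the coefficient of $\Pi$ is real by the $33$ entry of Eq.~(\ref{schur}). For Eq.~(\ref{L2}) it is $(b+g\Pi)H(\tilde b+\tilde g\Pi)$ plus a real multiple of $ww^\dagger$.

Thus type L implies $\omega\ge8$. By the Lemma, all couplings with $\omega\geq8$ and a non-Hermitian block are of type L.

\subsection{Couplings of type R}\label{herm}

Suppose now that $\omega\ge8$ and that all blocks are Hermitian. In one sector write $Y_a=MR_a$, with $R_1=\one$. The blocks are $MR_aR_b^\dagger M^\dagger$, so the $R_a$ are Hermitian and commute. Let $G_i$ be their joint eigenprojectors, of which there are at most three. Polynomials of degree at most two take arbitrary values at three distinct points, so the $R_aR_b$ span all real combinations of the $G_i$. Hence the blocks of this sector span the same space as the matrices $MG_iM^\dagger$, whose sum is $H$.

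With one projector, Eq.~(\ref{R}) holds with $F_q$ empty. With two, one of them has rank one, and Eq.~(\ref{R}) holds with one vector.

With three, $MG_iM^\dagger=x_ix_i^\dagger$, where the $x_i$ form a basis and $x_i^\dagger H^{-1}x_j=\delta_{ij}$. Suppose that no two of the $x_i$ were orthogonal. The triple trace $(x_1^\dagger x_2)(x_2^\dagger x_3)(x_3^\dagger x_1)$ is real, so after rephasing the $x_i$ have a real Gram matrix and are real in some orthonormal basis. For any $X\in\W$, the trace $(x_i^\dagger Xx_j)(x_j^\dagger x_i)$ is real, so $X$ is real in that basis. This contradicts Eq.~(\ref{hyp}). Hence two of the $x_i$ are orthogonal. We take these as $F_q$ and eliminate the third through $H=\sum_ix_ix_i^\dagger$.

In every case Eq.~(\ref{R}) holds, with the stated orthogonality relations, and $\W$ is spanned by $\one$, $H_u$, $H_d$ and the $xx^\dagger$ with $x\in F_u\cup F_d$. On Hermitian matrices, $\Im\tr(XX'X'')$ is totally antisymmetric and vanishes when two arguments commute. The only triples of spanning matrices left to examine are $(H_u,H_d,xx^\dagger)$ and $(H_{u,d},xx^\dagger,yy^\dagger)$ with $x\in F_u$, $y\in F_d$. They give Eq.~(\ref{Rc}).

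Conversely, for couplings of type R the products (\ref{fact}) lie in the span of these matrices, so $\omega\ge8$. This completes the proof of (iii).

\subsection{Orders ten and twelve}\label{high}

We use an expansion in low powers of $H_u$ and $H_d$, an idea familiar from minimal flavour violation \cite{CNS}. Consider the Hermitian matrices
\begin{equation}
\one,\ P,\ P^2,\ Q,\ \{P,Q\},\ Q^2\qquad\text{and}\qquad i[P,Q],\ i[P^2,Q],\ i[P,Q^2].
\end{equation}
By (B), the two groups are orthogonal under the trace form. Each group is also linearly independent. To see this, take $P$ diagonal. Then $\one,P,P^2$ span the real diagonal matrices. For $X=Q,\{P,Q\},Q^2$, the ratios $X_{ij}/Q_{ij}$ with $i\neq j$ are $1$, $p_i+p_j$ and non-real numbers, respectively. For the commutators one finds the same ratios multiplied by $i(p_i-p_j)$. The nine matrices thus form a basis of the Hermitian matrices.

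Let $\omega\geq10$. By the Lemma every $X\in\W$ is Hermitian. The reality of $\tr(XPQ)$, $\tr(XP^2Q)$ and $\tr(XPQ^2)$ makes $X$ orthogonal to the three commutators, so $X$ lies in the span of the first group. Its quadratic part defines a real symmetric $2\times2$ matrix, which depends linearly on $X$. Choosing the basis of the pencil that diagonalizes this matrix, we have $X=\lambda P^2+\mu Q^2+{}$terms of lower degree. By (B),
\begin{equation}
0=\Im\tr(XXPQ)=\lambda\mu\,\Im\tr(P^2Q^2PQ),
\end{equation}
since the other terms of length six are $\tr(P^5Q)$, $\tr(PQ^5)$ and $\tr(P^3Q^3)$. All quadratic parts are therefore singular. By (C) there is a single $P$ with
\begin{equation}
\W\subset\mathcal T\equiv\operatorname{span}_{\mathbb R}\{\one,P,P^2,Q\}.
\end{equation}

With $P$ diagonal, $\mathcal T$ consists of the matrices $S+bQ$ with $S$ real diagonal and $b$ real. Traces of up to four such matrices are real combinations of $\tr(SQ^k)$ and $\tr(SQS'Q)$, which are real. Hence $\omega\ge10$ is equivalent to $\W\subset\mathcal T$ for some $P$. It remains to impose that the products (\ref{fact}) lie in $\mathcal T$.

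If $H=H_q$ is proportional to $P$, write $Z=S+bQ$. The $12$ entry of $ZH^{-1}Z$ is a real multiple of $Q_{12}$ plus $b^2Q_{13}Q_{32}/H_{33}$. By (A), $b=0$. So $Z$ is real and diagonal in the mass basis, and so is the corresponding Yukawa matrix.

Otherwise we may choose $Q=H$ and write $Z=bH+S$. The condition becomes $SH^{-1}\tilde S\in\mathcal T$. By (A), this requires $S_{ii}\tilde S_{jj}=0$ for $i\ne j$. All the matrices $S$ are thus multiples of one eigenprojector of $P$, which is Eq.~(\ref{ten}).

In both cases the stated form does put the products (\ref{fact}) in $\mathcal T$. This proves (ii).

Finally, if an element of $\W\subset\mathcal T$ has a non-zero quadratic part, then $P^2\in\W$. Equation (\ref{jar}) is then a non-real trace of five elements of $\W$, and $\omega=10$. So $\omega=12$ requires $\W=\operatorname{span}_{\mathbb R}\{\one,H_u,H_d\}$. For each sector the argument above now applies with $P=H_q$, and gives $Z=bH_q+c\one$. The product $ZH_q^{-1}Z$ contains $c^2H_q^{-1}$, and $H_q^{-1}$ has a non-zero quadratic part by the Cayley--Hamilton theorem. Hence $c=0$. Conversely, real alignment gives $\omega=12$ by (B). This proves (i). \hfill$\square$

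\section{Flavour Models and Symmetries}

We now take $n=2$ and write $N_q$ for $N_q^0$ in the mass basis, $V=V_{CKM}$, and $m_j$ for the down quark masses.

\subsection{Examples}

Every even order from two to twelve occurs, for any mass matrices that obey Eq.~(\ref{hyp}). For the three lowest, take $N_u^0=0$ and a vector $x$ with $x^\dagger[H_u,H_d]x\neq0$. Then $N_d^0=iM_d$, $xx^\dagger M_d$ and $xx^\dagger(M_d^\dagger)^{-1}$ give $\omega=2$, $4$ and $6$.

The three highest already occur without FCNC. Real diagonal $N_u$ and $N_d$ are of type R, with eigenvectors of $H_q$ in $F_q$. By the last step of Section \ref{high}, a sector that is not aligned puts $H_q^2$ in $\W$. Hence $\omega=12$, $10$ or $8$ according to whether neither, one or both sectors depart from alignment.

FCNC can be present at a higher order than the value eight found in Ref.~\cite{BBR}. Let $\Pi$ project on the $k$-th up-type mass eigenstate, and apply Eq.~(\ref{ten}) with $P=H_u$. For any real diagonal $N_u$ and any real $c\neq0$, the couplings
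\begin{equation}
(N_d)_{ij}=b\,m_i\delta_{ij}+c\,\frac{V_{ki}^*V_{kj}}{m_j}
\end{equation}
have $\omega=10$. Their CKM factors are those of a BGL model, but the mass is inverted. Writing $\Pi$ as a polynomial in $H_u$ and using (B), one finds the non-zero invariant
\begin{equation}
\Im\tr\big(N_d^0M_d^\dagger H_d^2H_uH_d\big)=\frac{c\,\mathcal J}{\prod_{l\neq k}(m_{u_k}^2-m_{u_l}^2)} .
\end{equation}

The generalized BGL models of Ref.~\cite{gBGL} have $N_q^0=(b+g\Pi)M_q$ in both sectors, with $g\neq0$ and an arbitrary rank one projector $\Pi$. The space $\W$ contains $[\Pi,H_u]$ and $[\Pi,H_d]$, which do not both vanish, whereas the anti-Hermitian part of $\mathcal E$ is one-dimensional. By the Lemma and Eq.~(\ref{L2}), $\omega=8$ exactly when $\Pi$ commutes with a non-zero element of the pencil. Otherwise $\omega\le6$. The six BGL models are thus points of a one-parameter family of order eight models.

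\subsection{Abelian symmetries}

Let $\Gamma_a$ and $\Delta_a$ be the down and up couplings of doublets $\Phi_a$ of definite charge. We take both vevs $v_a$ non-zero and absorb their phases in the couplings. Then $\W$ is spanned by $\one$, the $\Gamma_a\Gamma_b^\dagger$ and the $\Delta_a\Delta_b^\dagger$. An Abelian symmetry sets some entries to zero and leaves the others arbitrary. The possible textures were listed in Ref.~\cite{FS} (see also Ref.~\cite{Alves}). What is new here is which of them protect against low order CP violation.

\medskip\noindent\textbf{Corollary.} Consider an Abelian symmetry compatible with Eq.~(\ref{hyp}). If it enforces NFC, then $\omega=12$. Otherwise $\omega\le6$ for almost all allowed couplings, with two exceptions, both with $\omega=8$. Up to relabelling families, doublets and sectors, the exceptions have
\begin{equation}
\Delta_1=\left(\begin{smallmatrix}\times&\times&0\\ \times&\times&0\\0&0&0\end{smallmatrix}\right),\qquad
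\Delta_2=\left(\begin{smallmatrix}0&0&0\\0&0&0\\0&0&\times\end{smallmatrix}\right),
\end{equation}
and either the BGL texture or a block triangular one:
\begin{equation}
\Gamma_1=\left(\begin{smallmatrix}\times&\times&\times\\ \times&\times&\times\\0&0&0\end{smallmatrix}\right),\
\Gamma_2=\left(\begin{smallmatrix}0&0&0\\0&0&0\\ \times&\times&\times\end{smallmatrix}\right)
\qquad\text{or}\qquad
\Gamma_1=\left(\begin{smallmatrix}\times&\times&0\\ \times&\times&0\\0&0&\times\end{smallmatrix}\right),\
\Gamma_2=\left(\begin{smallmatrix}0&0&0\\0&0&0\\ \times&\times&0\end{smallmatrix}\right).
\label{tex}
\end{equation}
In particular, no such symmetry enforces $\omega=10$.

\medskip\noindent\textbf{Proof.} Traces are polynomials in the allowed entries and their conjugates. So either $\omega\le6$ almost everywhere, or all traces of up to three blocks are identically real. Assume the latter.

Multiplying $\Gamma_2$ or $\Delta_2$ by a phase preserves the texture. A trace of up to three blocks that picks up a phase in this way must vanish identically. Its monomials have positive coefficients, so none can occur. Applied to $\tr\Gamma_1\Gamma_2^\dagger$, this rule shows that $\Phi_1$ and $\Phi_2$ have different charges $\phi_1\neq\phi_2$.

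Let $\ell_i$ be the additive charges of the left-handed doublets, which label the rows. Say that two rows are \emph{linked} in a sector if a singlet of that sector couples to both. A link between rows of different charge gives an entry of $\Gamma_1\Gamma_2^\dagger$, $\Delta_1\Delta_2^\dagger$ or their adjoints. The rule, applied to traces of two and three such blocks, gives two restrictions:
\begin{itemize}
\item[(a)] two rows of different charge are not linked in both sectors;
\item[(b)] three rows of distinct charges are not all pairwise linked.
\end{itemize}
If all $\ell_i$ were distinct, one off-diagonal pair of entries would vanish in both $H_u$ and $H_d$, and each of the other two pairs would vanish in at least one of them. Rephasing would then make both matrices real. So we may take $\ell_1=\ell_2$.

In each sector only one scalar doublet can couple to rows 1 and 2. Suppose instead that $\Gamma_1$ and $\Gamma_2$ both do. Keep only the upper two entries of one such column of each, and of one such column of some $\Delta_a$. Calling these columns $x,y,z$, we get
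\[
\tr(\Gamma_1\Gamma_1^\dagger\Gamma_2\Gamma_2^\dagger\Delta_a\Delta_a^\dagger)=(x^\dagger y)(y^\dagger z)(z^\dagger x),
\]
which is not identically real. If $\ell_3=\ell_1$, we therefore have NFC.

Let $\ell_3\ne\ell_1$. Since $\mathcal J\neq0$, some singlet couples to all three rows. By (a) this happens in one sector only, say the down sector. Label the doublets so that this singlet couples to rows 1, 2 through $\Phi_1$ and to row 3 through $\Phi_2$. Then $\ell_1-\phi_1=\ell_3-\phi_2$.

Every down singlet coupled to rows 1, 2 has this same charge, and $\det M_d\neq0$ requires at least two of them. The third down singlet is either of the same kind or couples to row 3 alone, necessarily through $\Phi_1$. This gives Eq.~(\ref{tex}). Since $\ell_1+\phi_2=\ell_3+\phi_1$, an up singlet coupled to rows 1, 2 through $\Phi_2$, or to row 3 through $\Phi_1$, would link all rows. This is excluded by (a), and $\det M_u\ne0$ then fixes $\Delta_1$ and $\Delta_2$.

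Both textures are realized by a $U(1)$ with $\phi=(0,1)$, $\ell=(0,0,1)$, up singlet charges $(0,0,2)$, and down singlet charges $(0,0,0)$ or $(0,0,1)$. To find their order, put $t=v_2/v_1$ and $\Pi=E_{33}$, an eigenprojector of $H_u$. With $N_d^0=(v_2\Gamma_1-v_1\Gamma_2)/\sqrt2$, and likewise for $N_u^0$, one finds
\begin{equation}
Z_2^u=tH_u-(t+t^{-1})\,\Pi H_u,\qquad Z^d_2=tH_d-(t+t^{-1})\,\Pi\,(H_d-\kappa).
\end{equation}
Here $\kappa=0$ for BGL, and $\kappa=|(M_d)_{33}|^2=1/\tr(\Pi H_d^{-1})$ for the triangular texture. Both sectors have the form (\ref{L1}) with $P=H_u$, and $Z_2^d$ is not Hermitian. By the Lemma, $\omega=8$. \hfill$\square$

\section{Conclusions}

Once $V_{CKM}$ is complex, any departure from real Yukawa alignment produces a CP-odd WB invariant of order at most ten, whatever the number of doublets. The order is at most eight outside the family (ii), and at most six outside the types L and R. In the 2HDM, order eight is the highest that an Abelian symmetry can enforce in the presence of FCNC, and BGL models share this property with exactly one other texture. These statements count powers of Yukawa couplings. The size of a given observable, such as the baryon asymmetry, also depends on dynamics that we have not considered.

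\begin{thebibliography}{99}
\bibitem{J} C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.
\bibitem{BBG} J. Bernab\'eu, G. C. Branco and M. Gronau, Phys. Lett. B 169 (1986) 243.
\bibitem{GW} S. L. Glashow and S. Weinberg, Phys. Rev. D 15 (1977) 1958.
\bibitem{PT} A. Pich and P. Tuz\'on, Phys. Rev. D 80 (2009) 091702.
\bibitem{BGL} G. C. Branco, W. Grimus and L. Lavoura, Phys. Lett. B 380 (1996) 119.
\bibitem{BBR} F. J. Botella, G. C. Branco and M. N. Rebelo, arXiv:1210.8163.
\bibitem{R} M. N. Rebelo, arXiv:1306.2899.
\bibitem{BS} J. C. Belas and J. P. Silva, arXiv:2510.02465.
\bibitem{LL} C. H. de Lima and H. E. Logan, arXiv:2403.17052 and arXiv:2409.10603.
\bibitem{Opp} Q. Bonnefoy, E. Gendy, C. Grojean and J. T. Ruderman, arXiv:2302.07288.
\bibitem{SFM} J. Shen, S.-M. Fei and S. Ma, arXiv:2612.46435.
\bibitem{LBP} L. Le Bruyn and C. Procesi, Trans. Amer. Math. Soc. 317 (1990) 585.
\bibitem{CNS} G. Colangelo, E. Nikolidakis and C. Smith, Eur. Phys. J. C 59 (2009) 75.
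\bibitem{gBGL} J. M. Alves, F. J. Botella, G. C. Branco, F. Cornet-Gomez and M. Nebot, arXiv:1703.03796.
\bibitem{FS} P. M. Ferreira and J. P. Silva, arXiv:1012.2874.
\bibitem{Alves} J. M. Alves, F. J. Botella, G. C. Branco, F. Cornet-Gomez, M. Nebot and J. P. Silva, arXiv:1803.11199.
\end{thebibliography}

\end{document}
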